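\documentclass[a4paper]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\argmin}{\operatorname*{arg\,min}}

\title{On the Uniqueness and Stability of Penalized Least-Squares Estimators with Arbitrary Convex Penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a penalized least-squares estimator is unique for every response vector. The penalty may be any closed convex function. For a fixed $n\times p$ regressor matrix, we determine the largest dimension of a solution set, which gives a necessary and sufficient condition for uniqueness containing the known one for the Lasso. Our main result shows that, for almost every regressor matrix, this condition holds if and only if the minimizers of the penalty form a set of dimension at most $n$. In that case, the matrices admitting a $d$-dimensional solution set have Hausdorff dimension at most $np-d+1/2$. We also show that, for almost every matrix and away from zero residuals, the estimator is locally H\"older continuous in the response with any exponent below $1/(n+1)$. Neither $np-d+1/2$ nor $1/(n+1)$ can be improved.
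\end{abstract}

\section{Introduction}

Conditions under which the Lasso has a single solution for all responses have been refined in several steps. Tibshirani (2013) shows that general position of the regressors is enough, which covers continuously distributed designs, and Ali and Tibshirani (2019) treat the generalized Lasso. Ewald and Schneider (2020) give the exact condition: the row space of the regressor matrix $X$ must avoid all faces of a certain cube whose codimension exceeds $\rk(X)$. Schneider and Tardivel (2022) extend this to polyhedral norms and show that it fails only on a null set of matrices. Graczyk et al.\ (2023) cover polyhedral gauges. Everink et al.\ (2024) cover convex piecewise linear penalties, for which they also obtain continuity of the estimator.

All of these results rely on having finitely many faces. They do not apply to the group Lasso, the nuclear norm, isotropic total variation or curved constraints. For general penalties, Fadili et al.\ (2024) characterize uniqueness of one given solution, and Cui et al.\ (2024) characterize Lipschitz stability near one given solution under a second-order regularity assumption.

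In this paper, we treat uniqueness for all responses and all closed convex penalties. We first compute the largest dimension of a solution set for a fixed $X$ (Theorem~\ref{thm:fixed}). This step is elementary and close to the pointwise criteria just mentioned. It yields the Lasso theorem of Ewald and Schneider (2020) as the zero case of an exact formula.

The difficulty is that the resulting condition involves uncountably many subspaces, so it is not clear that a typical matrix satisfies it. Our main result (Theorem~\ref{thm:generic}) shows that there is only one obstruction for typical matrices, namely that the penalty has too many minimizers, and it bounds the dimension of the exceptional set. The same method gives H\"older continuity of the estimator with an exponent that depends on the sample size alone (Theorem~\ref{thm:holder}). Both bounds are sharp (Theorem~\ref{thm:sharp}).

The closest work on these questions is in convex geometry. Ewald, Larman and Rogers (1970) bound the set of directions of segments and balls in the boundary of one convex body; see also Zalgaller (1972), Pavlica and Zaj\'\i\v cek (2007) and Fu et al.\ (2017). If the penalty is a norm, all its sublevel sets are dilates of one body, and uniqueness for almost every $X$ can be deduced from Zalgaller's theorem. A general penalty has a continuum of unrelated sublevel sets, and the answer changes: the exceptional set has codimension at least one for a single body, but can have codimension $1/2$ for a function. From Ewald, Larman and Rogers we take the idea of adding parallel slices and covering the sum by the regions of Macbeath (1952). Our additional ingredient is a slab estimate that handles all levels at once and applies to approximate solutions. To our knowledge, Theorems~\ref{thm:generic}, \ref{thm:holder} and \ref{thm:sharp} are new in this generality.

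Section~\ref{sec:setting} fixes the framework. Fixed designs are the subject of Section~\ref{sec:fixed} and generic designs that of Section~\ref{sec:generic}. Section~\ref{sec:concl} gives a summary.

\section{Setting, Notation, and Preliminary Results}\label{sec:setting}

A \emph{penalty} is a proper, lower semicontinuous, convex function $f:\R^p\to\R\cup\{\infty\}$, so convex constraints are included. For $X\in\R^{n\times p}$, $y\in\R^n$ and $\lambda>0$, let
$$
S(y,\lambda)=\argmin_{b\in\R^p}\ \|y-Xb\|^2+2\lambda f(b).
$$
We call the solution \emph{unique} if this set has at most one element. It is non-empty whenever $\argmin f$ is non-empty and bounded.

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\vol$ for Lebesgue outer measure and $e_j$ for the unit vectors. The columns of $X$ are $X_j$, and $X_J$ and $b_J$ collect the columns and components with indices in $J$. The dimension of a convex set is that of its affine hull, with $\dim\emptyset=0$. Standard facts on subdifferentials and conjugates are used as in Rockafellar (1970). For $s\in\R^p$, put
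$$
C(s)=\{b: s\in\partial f(b)\}=\partial f^*(s),
$$
and let $U(s)$ be the linear space parallel to the affine hull of $C(s)$, with $U(s)=\{0\}$ if $C(s)$ is empty. Note that $C(0)=\argmin f$. We call $(z,b)\in\R^n\times\R^p$ a \emph{KKT pair} if $X'z\in\partial f(b)$.

\begin{lemma}\label{lem:kkt}
Let $z=(y-Xb)/\lambda$. Then $b\in S(y,\lambda)$ if and only if $(z,b)$ is a KKT pair, and in this case
$$
S(y,\lambda)=C(X'z)\cap(b+\ker(X)).
$$
If moreover $\tilde b\in S(\tilde y,\lambda)$ and $\tilde z=(\tilde y-X\tilde b)/\lambda$, then
\begin{equation}\label{eq:firm}
\|X(b-\tilde b)\|^2+\lambda^2\|z-\tilde z\|^2\le\|y-\tilde y\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim is Fermat's rule. Monotonicity of $\partial f$ gives $(z-\tilde z)'X(b-\tilde b)\ge0$, so squaring $y-\tilde y=X(b-\tilde b)+\lambda(z-\tilde z)$ yields \eqref{eq:firm}. With $\tilde y=y$, we see that all solutions share $Xb$ and $z$. This gives the formula for $S(y,\lambda)$.
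\end{proof}

\section{The Fixed-Design Case}\label{sec:fixed}

No assumption on $X$ is made in this section. We measure non-uniqueness by
$$
D(X)=\max_{s\in\col(X')}\dim\big(U(s)\cap\ker(X)\big).
$$

\begin{theorem}\label{thm:fixed}
For every penalty, every $X$ and every $\lambda>0$, we have $\max_y\dim S(y,\lambda)=D(X)$. In particular, the solution is unique for all $y\in\R^n$ if and only if
$$
\col(X')+U(s)^\perp=\R^p\quad\text{for all } s\in\col(X').
$$
\end{theorem}

\begin{proof}
Lemma~\ref{lem:kkt} gives $\dim S(y,\lambda)\le D(X)$. Conversely, let $s=X'z$ with $C(s)\ne\emptyset$, choose $b$ in the relative interior of $C(s)$, and set $y=Xb+\lambda z$. Near $b$, the set $S(y,\lambda)=C(s)\cap(b+\ker(X))$ coincides with $b+(U(s)\cap\ker(X))$. The last claim follows by taking orthogonal complements.
\end{proof}

For polyhedral gauges, the formula becomes a count.

\begin{corollary}\label{cor:poly}
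Let $f(b)=\max_{s\in B}s'b$ for a polytope $B$ containing $0$. Then
$$
D(X)=\max\{\codim F: F\text{ is a face of }B\text{ meeting }\col(X')\}-\rk(X).
$$
\end{corollary}

\begin{proof}
Here $C(s)$ is the normal cone of $B$ at $s\in B$, and is empty for $s\notin B$. If $F$ is the smallest face containing $s$ and $V_F$ is the linear space parallel to it, then $U(s)=V_F^\perp$. Hence
$$
\dim(U(s)\cap\ker(X))=\codim F-\rk(X)+\dim(V_F\cap\col(X')),
$$
which proves ``$\ge$''. For ``$\le$'', replace $s\in\col(X')$ by a vertex of the polytope $F\cap\col(X')$. This can only enlarge $U(s)$, and the last term vanishes at the new point.
\end{proof}

For the weighted Lasso, $B$ is a box, and $D(X)=0$ is the condition of Ewald and Schneider (2020). For other penalties, comparing $\dim U(s)$ with $\rk(X)$ is not enough.

\begin{example}
Take the group Lasso penalty $f(b)=|b_1|+(b_2^2+b_3^2)^{1/2}$ and
$$
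X=\begin{pmatrix}1&1&0\\0&0&1\end{pmatrix}.
$$
Then $\dim U(s)\le2=\rk(X)$ for all $s$. However, $s=(1,1,0)'$ lies in $\col(X')$, and $U(s)$ contains the kernel vector $(1,-1,0)'$. Indeed, for $y=(\lambda+1,0)'$, every $(t,1-t,0)'$ with $0\le t\le1$ is a solution.
\end{example}

\section{The Generic-Design Case}\label{sec:generic}

We now keep $f$ fixed and let $X$ vary. The uniqueness and stability results both follow from one estimate for the designs that come close to having a $d$-dimensional solution set.

\subsection{A Volume Bound}

We need a version for functions of the classical covering argument for Macbeath regions. For a convex function $\varphi:\R^n\to\R$ and $\delta\in(0,1]$, let
$$
\Delta(x,w)=\varphi(x+w)+\varphi(x-w)-2\varphi(x),\qquad
M(x)=\{w:\|w\|\le1,\ \Delta(x,w)\le\delta^2\}.
$$
The function $\Delta(x,\cdot)$ is convex and even and vanishes at $0$. Thus $M(x)$ is compact, convex and symmetric. If $\Delta(x,w)\le\|w\|^2$ for all $w$, then $M(x)$ contains the ball of radius $\delta$ about $0$.

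\begin{lemma}\label{lem:cover}
Suppose that $\Delta(x,w)\le\|w\|^2$ for all $x$ and $w$. Let $T$ be a subset of the ball of radius $\rho$ about $0$. Then there are finitely many $x_i\in T$ such that the sets $x_i+M(x_i)$ cover $T$ and
$$
\sum_i\vol M(x_i)\le(34(\rho+1))^n .
$$
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:slow}
u\in\tfrac12M(x)\implies M(x)\subseteq4M(x+u).
\end{equation}
After subtracting a supporting affine function at $x$, we have $\varphi\ge0=\varphi(x)$, and hence $\varphi\le\delta^2$ on $x+M(x)$. For $w\in M(x)$, both points $x+u\pm w/2$ lie in $x+M(x)$. So $\Delta(x+u,w/2)\le2\delta^2$, and therefore $\Delta(x+u,w/4)\le\delta^2$. This proves \eqref{eq:slow}.

If $u\in\frac18M(x)$, then $-u\in\frac12M(x+u)$ by \eqref{eq:slow}, and a second application gives $M(x+u)\subseteq4M(x)$. Consequently, if $x+\frac1{17}M(x)$ and $\tilde x+\frac1{17}M(\tilde x)$ share a point $\bar x$, then $M(\tilde x)\subseteq4M(\bar x)\subseteq16M(x)$, so that $\tilde x\in x+M(x)$.

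Now choose $x_1,x_2,\ldots\in T$ successively, each outside the sets $x_i+M(x_i)$ already chosen. The sets $x_i+\frac1{17}M(x_i)$ are disjoint, lie in the ball of radius $\rho+1$, and contain balls of radius $\delta/17$. So the process stops, and comparing volumes gives the bound.
\end{proof}

Fix $J\subseteq\{1,\dots,p\}$ with $|J|=d\ge1$. To simplify notation, let $J=\{1,\dots,d\}$. Fix also $R\ge1$, $\eps>0$ and $q_0\in\R^d$, and put $q_j=q_0+\eps e_j$ for $j=1,\dots,d$. A matrix $X$ with $\|X\|\le R$ is called \emph{$\delta$-flat} if there is a \emph{witness} $(z,b^0,\dots,b^d)$ such that $1/R\le\|z\|\le R$ and, for $j=0,\dots,d$, we have $\|b^j\|\le R$, $b^j_J=q_j$, $f(b^j)<\infty$ and
\begin{align}
&\|X(b^j-b^0)\|\le\delta,\label{eq:F1}\\
&f(b)-f(b^j)-z'X(b-b^j)\ge-\delta^2\quad\text{whenever }\|b\|\le R.\label{eq:F2}
\end{align}

\begin{proposition}\label{prop:volume}
For every $A\in\R^{n\times(p-d)}$ and $\delta\in(0,1]$,
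$$
\vol\{X_J\in\R^{n\times d}:(X_J,A)\text{ is $\delta$-flat}\}\le K\delta^{2d-1}\eps^{-nd},
$$
where $K$ depends on $n$, $d$ and $R$ only.
\end{proposition}

\begin{proof}
Put $h=\delta^2$, and let $K,K_1,K_2,\dots$ denote constants depending on $n$, $d$ and $R$ only. We may assume that a $\delta$-flat matrix $(X_J,A)$ exists, so that $\|A\|\le R$.

\emph{Step 1: an auxiliary function.} A \emph{configuration} is a tuple $(\zeta,c^0,\dots,c^d)$ with $\zeta\in\R^n$, $\|c^j\|\le R$, $c^j_J=q_j$ and $f(c^j)<\infty$. Its \emph{position} and \emph{cost} are
$$
\zeta+\sum_{j=0}^dAc^j_{J^c}\qquad\text{and}\qquad\tfrac12\|\zeta\|^2+\sum_{j=0}^df(c^j).
$$
Let $\varphi(x)$ be the infimum of the cost over all configurations with position $x$. This function does not depend on $X_J$. It is convex, and it is finite because $f$ is bounded below on bounded sets. Replacing $\zeta$ by $\zeta\pm w$ shows that $\Delta(x,w)\le\|w\|^2$.

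Let $X=(X_J,A)$ be $\delta$-flat. Its witness is a configuration, with position $x$ and cost $t$, say. Define
$$
g(\bar x)=\varphi(\bar x)-t-z'(\bar x-x),\qquad
B_j(c)=f(c)-f(b^j)-z'A(c-b^j)_{J^c}.
$$
A configuration with position $\bar x$ and cost $\bar t$ satisfies
\begin{equation}\label{eq:identity}
g(\bar x)\le\bar t-t-z'(\bar x-x)=\tfrac12\|\zeta-z\|^2+\sum_{j=0}^dB_j(c^j).
\end{equation}
Since $c^j_J=b^j_J$, condition \eqref{eq:F2} gives $B_j(c^j)\ge-h$. Taking the infimum over configurations, we obtain
\begin{equation}\label{eq:g}
g\ge-(d+1)h\ \text{ on }\R^n,\qquad g(x)\le0,\qquad t\le\varphi(x)+(d+1)h.
\end{equation}

\emph{Step 2: comparing two designs.} Let $\tilde X=(\tilde X_J,A)$ be a second $\delta$-flat matrix, with all its data marked by a tilde. Suppose that $\tilde x=x+w$ with $w\in M(x)$. Then
$$
g(x+w)+g(x-w)=\Delta(x,w)+2g(x)\le h,
$$
so $g(x\pm w)\le(d+2)h$ by \eqref{eq:g}. The last inequality in \eqref{eq:g}, applied to $\tilde X$, and the identity in \eqref{eq:identity} give
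$$
\tfrac12\|\tilde z-z\|^2+\sum_{j=0}^dB_j(\tilde b^j)\le g(x+w)+(d+1)h\le(2d+3)h .
$$
As each $B_j(\tilde b^j)$ is at least $-h$, the sum of any selection of the terms on the left is at most $\kappa h$, where $\kappa=3d+4$. In particular,
\begin{equation}\label{eq:small}
\|\tilde z-z\|\le\sqrt{2\kappa}\,\delta,\qquad|B_j(\tilde b^j)|\le\kappa h.
\end{equation}

Put $w_j=A(\tilde b^j-b^j)_{J^c}$. In the witness of $X$, replace either $b^j$ alone, or every entry except $b^j$, by the corresponding entries for $\tilde X$. By \eqref{eq:identity}, these two configurations show that
$$
g(x+w_j)\le\kappa h,\qquad g(x+w-w_j)\le\kappa h .
$$
Now $x+w_j/2$ is the midpoint of $x$ and $x+w_j$, and $x-w_j/2$ is the midpoint of $x-w$ and $x+w-w_j$. Convexity gives $g(x\pm w_j/2)\le\kappa h$, and hence $\Delta(x,w_j/2)\le4\kappa h$ by \eqref{eq:g}. Since also $\|w_j\|\le2R^2$, we get $w_j\in K_1M(x)$ for $j=0,\dots,d$.

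For $j=1,\dots,d$, let
$$
r_j=X(b^j-b^0)=\eps X_j+A(b^j-b^0)_{J^c},\qquad v_j=\eps(\tilde X_j-X_j).
$$
Then $v_j=\tilde r_j-r_j-w_j+w_0$. By \eqref{eq:F1}, both $r_j$ and $\tilde r_j$ lie in $M(x)$, so
\begin{equation}\label{eq:body}
v_j\in(2K_1+2)M(x).
\end{equation}

\emph{Step 3: the slab estimate.} Let $\eta_j=z'r_j-f(b^j)+f(b^0)$, and define $\tilde\eta_j$ in the same way for $\tilde X$. Using \eqref{eq:F2} at $b^j$ and at $b^0$ gives $|\eta_j|\le h$, and likewise $|\tilde\eta_j|\le h$. Expanding the definitions shows that
$$
z'v_j=B_j(\tilde b^j)-B_0(\tilde b^0)+\tilde\eta_j-\eta_j+(z-\tilde z)'\tilde r_j .
$$
By \eqref{eq:F1} and \eqref{eq:small}, each term on the right is at most $\kappa h$ in absolute value. Put $\nu=z/\|z\|$ and recall that $\|z\|\ge1/R$. Together with \eqref{eq:body}, this yields
$$
v_1,\dots,v_d\in P=\{v\in K_2M(x):|\nu'v|\le K_2h\}.
$$

\emph{Step 4: adding up.} The set $P$ lies in a slab of width $2K_2h$ and in a ball of radius $K_2$, so $\vol P\le K_3h$. Moreover, the translates $P+3K_2kh\nu$ for $k=0,\dots,\lfloor1/\delta\rfloor$ are disjoint. They lie in $4K_2M(x)$, because $kh\le\delta$ and $\delta\nu\in M(x)$. Hence we also have $\vol P\le(4K_2)^n\delta\vol M(x)$.

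We use the second bound for one column and the first for the other $d-1$. It follows that the matrices $\tilde X_J$ with $\tilde x\in x+M(x)$ fill a set of volume at most
$$
\eps^{-nd}(\vol P)^d\le K_4\,\eps^{-nd}\delta^{2d-1}\vol M(x).
$$
Finally, choose one witness for each $\delta$-flat matrix $(X_J,A)$ and let $T$ be the set of their positions. These have norm at most $R+(d+1)R^2$. Summing the last bound over the points given by Lemma~\ref{lem:cover} completes the proof.
\end{proof}

\subsection{A Necessary and Sufficient Condition for Generic Uniqueness}

Let $E_d=\{X\in\R^{n\times p}:D(X)\ge d\}$. By Theorem~\ref{thm:fixed}, this is the set of designs for which some $y$ and $\lambda$ produce a solution set of dimension at least $d$.

\begin{theorem}[Uniqueness]\label{thm:generic}
Let $f$ be any penalty, let $a=\dim(\argmin f)$ and let $d\ge1$.
\begin{enumerate}
\item[(i)] If $a\ge n+d$, then $E_d=\R^{n\times p}$.
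\item[(ii)] If $a<n+d$, then $E_d$ has $\sigma$-finite Hausdorff measure of dimension $np-d+1/2$.
\end{enumerate}
In particular, for almost every $X$, the solution is unique for all $y\in\R^n$ and all $\lambda>0$ if and only if $a\le n$.
\end{theorem}

\begin{proof}
Part (i) holds because $\dim(U(0)\cap\ker(X))\ge a-n$.

For (ii), let $X\in E_d$ and choose $s=X'z$ with $\dim(U(s)\cap\ker(X))\ge d$. If $z=0$, then $a\ge d$ and the restriction of $X$ to $U(0)$ has rank at most $a-d$. The matrices with this property form an algebraic set of codimension $d(n-a+d)\ge d$, whose Hausdorff measure of dimension $np-d+1/2$ is zero.

Now let $z\ne0$. For $b$ in the relative interior of $C(s)$, the convex set $C(s)\cap(b+\ker(X))$ has dimension at least $d$. Its projection onto some set $J$ of $d$ coordinates therefore has an interior point. So there are rational $q_0$ and $\eps$, an integer $R$, and points $b^0,\dots,b^d$ such that
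$$
\|X\|,\|z\|,\|z\|^{-1},\|b^j\|\le R,\qquad b^j_J=q_j,\qquad Xb^j=Xb^0,\qquad X'z\in\partial f(b^j).
$$
There are countably many choices of $(J,q_0,\eps,R)$. Fix one, and let $E$ be the set of all $X$ for which such $z$ and $b^j$ exist. It suffices to show that $E$ has finite measure.

Let $\eta>0$ be so small that $\delta^2=2(R+1)^2\eta\le1$. If $X\in E$ and $\|\tilde X-X\|<\eta$, then $\tilde X$ is $\delta$-flat with the same $z$ and $b^j$, and with $R+1$ in place of $R$. Indeed, the left side of \eqref{eq:F1} is at most $2R\eta\le\delta$, and the left side of \eqref{eq:F2} is at least $-R(2R+1)\eta\ge-\delta^2$.

By Proposition~\ref{prop:volume} and Fubini's theorem, the open $\eta$-neighborhood of $E$ has volume $O(\eta^{d-1/2})$. A maximal $\eta$-separated subset of $E$ thus has $O(\eta^{-(np-d+1/2)})$ points. The balls of radius $\eta$ about these points cover $E$, and letting $\eta\to0$ proves the claim.
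\end{proof}

\begin{remark}
Suppose that $f$ is semi-algebraic, as are the group Lasso, nuclear norm and total variation penalties. Then $E_d$ is semi-algebraic by the Tarski--Seidenberg theorem, so its dimension is an integer. In case (ii), it is therefore at most $np-d$. For $a\le n$, uniqueness then holds on an open dense set of designs.
\end{remark}

\begin{remark}
The exceptional set does not depend on the loss. Replace $\|y-Xb\|^2$ by $\ell(Xb)$, where $\ell$ is any differentiable and strictly convex function on $\R^n$, as in logistic or Poisson regression. All solutions again share the fit $Xb$, and they form KKT pairs with $z=-\nabla\ell(Xb)/(2\lambda)$. Hence the solution set has dimension at most $D(X)$.
\end{remark}

\subsection{Stability}

Since Proposition~\ref{prop:volume} allows for approximate solutions, it also makes uniqueness quantitative. Call a KKT pair \emph{$R$-bounded} if $1/R\le\|z\|\le R$ and $\|b\|\le R$.

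\begin{theorem}[Stability]\label{thm:holder}
Let $f$ be any penalty. Almost every $X$ has the following property. For all $R\ge1$ and $0<\alpha<1/(n+1)$, there is a constant $K$ such that any two $R$-bounded KKT pairs satisfy
\begin{equation}\label{eq:holder}
\|b-\tilde b\|\le K\big(\|z-\tilde z\|+\|X(b-\tilde b)\|\big)^\alpha .
\end{equation}
Moreover, for each $j$ and \emph{every} choice of the columns other than $X_j$, the same bound holds for $|b_j-\tilde b_j|$ for almost every $X_j$.
\end{theorem}

By \eqref{eq:firm}, the right side of \eqref{eq:holder} is at most a multiple of $\|y-\tilde y\|^\alpha$ when $b$ and $\tilde b$ are the solutions for $y$ and $\tilde y$ with a common $\lambda$.

\begin{proof}
It suffices to treat integer $R\ge\|X\|$ and rational $\alpha$. Fix $j$. For $\delta,\eps\in(0,1]$, let $N(\delta,\eps)$ be the set of $X$ with $\|X\|\le R$ that have two $R$-bounded KKT pairs with
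$$
\|z-\tilde z\|+\|X(b-\tilde b)\|\le\delta,\qquad|b_j-\tilde b_j|\ge2\eps .
$$
This set is compact, since the graph of $\partial f$ is closed.

Take such pairs, and let $c=b+t(\tilde b-b)$ with $t\in[0,1]$. Convexity and $X'\tilde z\in\partial f(\tilde b)$ give
$$
f(c)\le f(b)+t\,\tilde z'X(\tilde b-b)\le f(b)+z'X(c-b)+\delta^2 .
$$
As $X'z\in\partial f(b)$, it follows that \eqref{eq:F2} holds with $c$ in place of $b^j$. The segment from $b$ to $\tilde b$ contains points $b^0$ and $b^1$ whose $j$-th components are $q_0$ and $q_0+\eps$ for some $q_0\in\eps\Z\cap[-R,R]$. These points also satisfy \eqref{eq:F1}. So $X$ is $\delta$-flat with $J=\{j\}$ for one of at most $3R/\eps$ values of $q_0$. For any fixed values of the other columns, Proposition~\ref{prop:volume} now gives
$$
\vol\{X_j:X\in N(\delta,\eps)\}\le K\delta\,\eps^{-n-1}.
$$

With $\delta=2^{-k}$ and $\eps=2^{-k\alpha}$, these bounds are summable in $k$. By the Borel--Cantelli lemma, for almost every $X_j$ there is a $k_0$ such that $X\notin N(2^{-k},2^{-k\alpha})$ for all $k\ge k_0$. Write $\rho=\|z-\tilde z\|+\|X(b-\tilde b)\|$. If $\rho\le2^{-k_0}$, then $|b_j-\tilde b_j|\le2(2\rho)^\alpha$. For larger $\rho$, we use $|b_j-\tilde b_j|\le2R$. This proves the second claim. The exceptional sets are Borel, so the first claim follows by Fubini's theorem and a union over $j$.
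\end{proof}

\begin{corollary}
Let $f$ be any norm. For almost every $X$ and all $\lambda>0$, the estimator is a single-valued function of $y$ that is locally H\"older continuous on $\R^n$ with every exponent below $1/(n+1)$.
\end{corollary}

\begin{proof}
Solutions exist, are locally bounded, and are unique by Theorem~\ref{thm:generic}. Near $y=0$, the solution is $0$. If $y\ne0$, then $z\neq0$, since $z=0$ forces $b=0$ and hence $y=0$. As $z$ is continuous in $y$ by \eqref{eq:firm}, Theorem~\ref{thm:holder} applies near $y$.
\end{proof}

The columnwise statement covers designs that contain an intercept or dummy variables.

\begin{corollary}
Let $X$ be random, and let $X_I$ have a conditional Lebesgue density given $X_{I^c}$. Suppose that, almost surely, $X_{I^c}$ has full column rank and $U(0)\cap\ker(X)=\{0\}$. Then, almost surely, the solution is unique for all $y$ and $\lambda$.
\end{corollary}

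\begin{proof}
Two solutions share $z$ and the fit. If $z=0$, their difference lies in $U(0)\cap\ker(X)$. If $z\ne0$, they agree on $I$ by the second part of Theorem~\ref{thm:holder}, and then also on $I^c$ by the rank assumption.
\end{proof}

\begin{remark}
Cui et al.\ (2024) prove the following when the epigraph of $f^*$ is $C^2$-cone reducible, which includes the group Lasso and the nuclear norm. The solution map is single-valued and Lipschitz in $(X,y,\lambda)$ near a point with KKT pair $(z,b)$ if and only if $U(X'z)\cap\ker(X)=\{0\}$. For such penalties with $a\le n$, Theorem~\ref{thm:generic} shows that almost every $X$ satisfies this condition at all solutions simultaneously.
\end{remark}

\subsection{Sharpness of the Bounds}

Neither exponent can be improved, even for smooth penalties with a single minimizer. The first construction rests on the familiar idea of a function with many critical values; see Bates and Norton (1996).

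\begin{theorem}\label{thm:sharp}
Each of the following holds for some finite, differentiable penalty $f$ with $\argmin f=\{0\}$.
\begin{enumerate}
\item[(i)] Given $d\ge1$ and $p\ge n+d$, the set $E_d$ has Hausdorff dimension exactly $np-d+1/2$.
\item[(ii)] Given $p>n$, for almost every $X$ there is an $R$ such that no bound of the form \eqref{eq:holder} holds with $\alpha>1/(n+1)$, even for pairs with $z=\tilde z$.
\end{enumerate}
\end{theorem}

\begin{proof}
We define $f$ through its conjugate. Given a convex function $G:\R^p\to[0,\infty)$, let
$$
f^*(s)=\tfrac12\|s\|^2+\max\{0,\ G(s)+(G(0)+2)s_1-G(0)-1\}.
$$
This function is strongly convex and equals $\frac12\|s\|^2$ near $0$. So $f$ is finite and differentiable, and $\argmin f=\{0\}$. If $s_1\ge1$, the second entry of the maximum is positive, so $C(s)$ is a translate of $\partial G(s)$. As $f^*$ is finite, $C$ maps bounded sets to bounded sets.

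\medskip\noindent
(i) Let $Z\subseteq[1,2]$ be the compact set of all numbers $t=1+\sum_{k\ge1}\sigma_k2^{-k}/k$ with $\sigma_k\in\{0,1\}$. Two points whose digits first differ at index $k$ are separated by a gap of $Z$ of length
$$
\frac{2^{-k}}k-\sum_{l>k}\frac{2^{-l}}l\ge\frac{2^{-k}}{k(k+1)}=:g_k .
$$
Let $\psi$ be a function whose derivative $\dot\psi$ equals the distance to $Z$ on the convex hull of $Z$ and vanishes elsewhere. The values of $\psi$ at two such points differ by at least $g_k^2/4$. The map $\psi(t)\mapsto\sum_k\sigma_k2^{-k}$ from $\psi(Z)$ onto $[0,1]$ is therefore well defined and H\"older continuous with every exponent below $1/2$. Hence $\psi(Z)$ has Hausdorff dimension at least $1/2$.

Put $\gamma(t)=t\psi(t)$. Its derivative $\dot\gamma$ is Lipschitz, with constant $\Lambda$ say, and $\dot\gamma(t)=\psi(t)$ on $Z$. The function
$$
G(s)=\Lambda s_1^2+|s_2-\gamma(s_1)|+\sum_{j=3}^{n+d}|s_j|
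$$
is convex, because both functions $\Lambda s_1^2\pm(s_2-\gamma(s_1))$ are.

Consider matrices $X$ for which $Q=(X_1,X_3,\dots,X_{n+1})$ is invertible, and let $\zeta'$ be the first row of $Q^{-1}$. Let $E$ consist of those that satisfy
$$
\zeta'X_2\in\psi(Z),\qquad\zeta'X_j=0\quad\text{for }n+2\le j\le n+d .
$$
Use $Q$ and the vectors $Q^{-1}X_j$, for the remaining columns $X_j$, as smooth coordinates. In these coordinates, $E$ is the product of $\psi(Z)$ and a non-empty open subset of $\R^{np-d}$. Its dimension is thus at least $np-d+1/2$ (Mattila, 1995, Theorem 8.10).

Let $X\in E$ with $\zeta'X_2=\psi(t)$ and $t\in Z$, and put $s=tX'\zeta$. Then $s_1=t$, $s_2=\gamma(t)$ and $s_3=\dots=s_{n+d}=0$. So $U(s)$ contains the $n+d-1$ independent vectors
$$
e_2-\dot\gamma(t)e_1,\ e_3,\ \dots,\ e_{n+d}.
$$
Since $\dot\gamma(t)=\psi(t)$, the matrix $X$ maps all of them into $\zeta^\perp$, which has dimension $n-1$. Hence $\dim(U(s)\cap\ker(X))\ge d$, and $E\subseteq E_d$. The matching upper bound is Theorem~\ref{thm:generic}.

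\medskip\noindent
(ii) For $k\ge1$, write $N=2^k$, $c_k=k^{-4}N^{-1}$ and $\omega_k=2k^2N^{-n}$. Define
$$
G(s)=\sum_{k\ge1}c_k\sum_{|m|\le kN}\Big(\sum_{j=2}^{n}\big|s_j-\tfrac mNs_1\big|+\big|s_{n+1}-\tfrac mNs_1-\omega_k\big|\Big),
$$
where $m$ runs over integers. The $k$-th term is $O(k^{-2}(1+\|s\|))$, so $G$ is finite and convex.

For almost every $X$, the first $n$ columns are independent, and we can write $X_{n+1}=\sum_{j=1}^n\xi_jX_j$. We claim that, for almost every $\xi$ and all large $k$, there are $m_2,\dots,m_n\in\{1,\dots,N\}$ and $m_{n+1}\in\Z$ with
\begin{equation}\label{eq:dioph}
\rho:=\xi_1+\frac1N\Big(\sum_{j=2}^n\xi_jm_j-m_{n+1}\Big)\in[\omega_k/2,\omega_k].
\end{equation}
This asks that $N\xi_1+\sum_{j=2}^n\xi_jm_j$ lie, modulo one, in an interval of length $k^2N^{1-n}$. For $n=1$, this is automatic. For $n\ge2$, let $\xi$ be uniform on a unit cube with integer vertices. The $N^{n-1}$ integer vectors $(N,m_2,\dots,m_n)$ are pairwise linearly independent. Comparing Fourier coefficients shows that the corresponding sums modulo one are uniform and pairwise independent. For large $k$, the number of sums in the interval thus has mean $k^2$ and variance at most $k^2$. By Chebyshev's inequality, it is zero with probability at most $k^{-2}$, and the Borel--Cantelli lemma proves the claim.

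The claim then holds for almost every $X$. Fix such an $X$. For large $k$, \eqref{eq:dioph} also gives $|m_{n+1}|\le kN$. Put $t=\omega_k/\rho\in[1,2]$, and define $z$ by
$$
z'X_1=t,\qquad z'X_j=tm_j/N\quad\text{for }2\le j\le n .
$$
Then $\|z\|$ is bounded above and away from zero, uniformly in $k$. The vector $s=X'z$ satisfies $s_{n+1}=tm_{n+1}/N+\omega_k$. So, for each $j=2,\dots,n+1$, the absolute value in $G$ with indices $(k,j,m_j)$ vanishes at $s$. It follows that $C(s)$ contains a set of the form
$$
b+c_k\sum_{j=2}^{n+1}[-1,1]\,v_j,\qquad v_j=e_j-\tfrac{m_j}Ne_1 .
$$
The vector $u=v_{n+1}-\sum_{j=2}^n\xi_jv_j$ satisfies $\|u\|\ge1$ and $Xu=\rho X_1$. Let $\tilde b=b+c_ku/(1+\|\xi\|)$, which lies in $C(s)$. Then $(z,b)$ and $(z,\tilde b)$ are $R$-bounded KKT pairs for an $R$ not depending on $k$, and
$$
\|b-\tilde b\|\ge\frac{k^{-4}N^{-1}}{1+\|\xi\|},\qquad\|X(b-\tilde b)\|\le2\|X_1\|\,k^{-2}N^{-n-1}.
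$$
As $k\to\infty$, this contradicts \eqref{eq:holder} for every $\alpha>1/(n+1)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

For any closed convex penalty, uniqueness for all responses is a transversality condition on the row space of the design. For polyhedral gauges it reduces to the known comparison of codimension and rank. For almost every design it reduces to the inequality $\dim(\argmin f)\le n$, whatever the penalty. When this inequality holds, the exceptional designs have codimension at least $1/2$, and this value is attained.

For almost every design, the estimator is also H\"older continuous with every exponent below $1/(n+1)$ on bounded sets of solutions whose residuals stay bounded and away from zero. No larger exponent is valid for all penalties. We have not decided the endpoint $1/(n+1)$ itself, and for penalties other than norms our H\"older bound makes no claim near a zero residual.

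\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Ali, A. and Tibshirani, R.J. (2019). The generalized lasso problem and uniqueness. \emph{Electron. J. Stat.} 13, 2307--2347.
\item Bates, S.M. and Norton, A. (1996). On sets of critical values in the real line. \emph{Duke Math. J.} 83, 399--413.
\item Cui, Y., Hoheisel, T., Nghia, T.T.A. and Sun, D. (2024). Lipschitz stability of least-squares problems regularized by functions with $C^2$-cone reducible conjugates. arXiv:2409.13118.
\item Everink, J.M., Dong, Y. and Andersen, M.S. (2024). The geometry and well-posedness of sparse regularized linear regression. arXiv:2409.03461.
\item Ewald, G., Larman, D.G. and Rogers, C.A. (1970). The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. \emph{Mathematika} 17, 1--20.
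\item Ewald, K. and Schneider, U. (2020). On the distribution, model selection properties and uniqueness of the Lasso estimator in low and high dimensions. \emph{Electron. J. Stat.} 14, 944--969. arXiv:1708.09608.
\item Fadili, J., Nghia, T.T.A. and Phan, D.N. (2024). Solution uniqueness of convex optimization problems via the radial cone. arXiv:2401.10346.
\item Fu, J.H.G., Pokorn\'y, D. and Rataj, J. (2017). Kinematic formulas for sets defined by differences of convex functions. \emph{Adv. Math.} 311, 796--832.
\item Graczyk, P., Schneider, U., Skalski, T. and Tardivel, P. (2023). A unified framework for pattern recovery in penalized and thresholded estimation and its geometry. arXiv:2307.10158.
\item Macbeath, A.M. (1952). A theorem on non-homogeneous lattices. \emph{Ann. of Math.} 56, 269--293.
\item Mattila, P. (1995). \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press.
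\item Pavlica, D. and Zaj\'\i\v cek, L. (2007). On the directions of segments and $r$-dimensional balls on a convex surface. \emph{J. Convex Anal.} 14, 149--167.
\item Rockafellar, R.T. (1970). \emph{Convex Analysis}. Princeton University Press.
\item Schneider, U. and Tardivel, P. (2022). The geometry of uniqueness, sparsity and clustering in penalized estimation. \emph{J. Mach. Learn. Res.} 23. arXiv:2004.09106.
\item Tibshirani, R.J. (2013). The lasso problem and uniqueness. \emph{Electron. J. Stat.} 7, 1456--1490.
\item Zalgaller, V.A. (1972). On $k$-directions which are singular for a convex body $F$ in $\R^n$. \emph{Zap. Nauchn. Sem. LOMI} 27, 67--72.
\end{list}

\end{document}
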